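\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Asymptotically Optimal\\ Randomized Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Doerr and Fouz on the number of rounds and calls used by their hybrid rumor spreading protocol. The original proof compares the protocol with two other processes and then imports an analysis of quasi-random rumor spreading. Ours applies one elementary inequality three times to the protocol itself. Its only tail bound is Markov's inequality.

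The resulting bound is also sharper. With $R$ random calls per node and for any integer $1\le r\le R$, all $n$ nodes are informed with probability $1-o(1)$ within $\log_2 n+\ln(n)/r+r/2+h(n)$ rounds, where $h(n)\to\infty$ arbitrarily slowly. This agrees with the known lower bound in the second-order term as well.
\end{abstract}

\section{Introduction}

Suppose that one of $n$ nodes knows a rumor and that each informed node may call one node per round. Informing everybody then takes at least $\log_2 n$ rounds and $n-1$ calls. If all addressees are chosen independently at random, it takes about $\log_2 n+\ln n$ rounds and $\Theta(n\log n)$ calls~\cite{FG85,P87}.

Doerr and Fouz~\cite{DF10} came close to both trivial bounds with their \emph{hybrid protocol}. The nodes are arranged on a cycle. An informed node calls a random node and continues along the cycle for as long as it finds uninformed nodes. It does this $R$ times. If $R$ tends to infinity, however slowly, the rumor spreads in $(1+o(1))\log_2 n$ rounds with $n(R+1)$ calls. This note gives a simpler proof of their theorem.

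\subsection{The analysis of Doerr and Fouz}

The proof in~\cite{DF10} starts with two comparisons. The hybrid protocol is at least as fast as a version in which nodes are delayed, and that version is at least as fast as the quasi-random protocol of~\cite{DFS08} with identical lists. This makes available a result of Fountoulakis and Huber~\cite{FH09}, by which $(1-\eps)n$ nodes are informed after little more than $\log_2 n$ rounds. In a second phase, random calls break up all long uninformed intervals, and in a third phase the short intervals are filled.

The leading term $\log_2 n$ thus rests on the substantial analysis in~\cite{FH09}, which handles arbitrary lists. Winzen's treatment of a direction-reversing variant~\cite{W11} takes the same route, and we know of no earlier proof that avoids it. The general method of Doerr and Kostrygin~\cite{DK17} treats all uninformed nodes symmetrically. It does not apply directly here, where positions on the cycle matter.

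\subsection{Our results}

We prove Theorem~1 of~\cite{DF10} for all $R$, with a somewhat better running time. The idea is as follows. A random call in round $s$ guarantees that an interval of $T+1-s$ nodes is informed by round $T$. Let $W_T$ be the total length of these intervals, counted with overlaps and including the one begun by the starting node. Then the number $U_T$ of nodes still uninformed after round $T$ satisfies
\[
  \E\bigl[U_T\,e^{W_T/n}\bigr]\le n-1 .
\]
This is little more than $1-x\le e^{-x}$, and it holds although the times of the random calls depend on the history of the process.

The inequality covers the whole process. While $W_T$ is small, it shows that the number of informed nodes almost doubles in each round. Next, it shows that the average node is informed soon after round $\log_2 n$. Finally, it shows that nobody is left once $W_T$ is a little larger than $n\ln n$. We need no auxiliary protocol, no delaying argument, no concentration inequality and no earlier result on rumor spreading.

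\subsection{Disclaimers}

\textbf{Borrowed ideas:}
The protocol and the count of its calls are due to Doerr and Fouz. Fact~\ref{fact:cycle} below is implicit in~\cite{DF10} and is Observation~2 in~\cite{W11}. Intervals of length $T+1-s$ occur in the \emph{lower} bound proof of~\cite{DF10}. Compensating an avoidance probability by an exponential factor is a standard supermartingale device; see, e.g., Freedman~\cite{F73}. In continuous gossip models, Chatterjee and Durrett~\cite{CD11} and Barbour and Reinert~\cite{BR13} likewise compare the early growth with a collision-free process and express the uncovered fraction by an exponential. Our contribution is to derive the entire analysis of the hybrid protocol from the one inequality above.

\medskip\noindent
\textbf{Scope:}
We consider the complete graph without failures. The lower bound of~\cite{DF10} is quoted at the end for comparison. It is neither reproved nor used in our proofs.

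\section{The Hybrid Protocol}

The nodes are $0,1,\dots,n-1$, with $n\ge2$ and arithmetic modulo $n$. The starting node $0$ is informed in round $0$. A node informed in round $t$ makes one call per round from round $t+1$ until it stops. The calls of a round are answered one at a time, in any order. A call is \emph{successful} if its addressee was uninformed, in which case the addressee becomes informed.

The calls of a node are grouped into \emph{runs}. After a successful call to $j$, the run continues in the next round with a call to $j+1$. An unsuccessful call ends the run. Each node performs $R\ge1$ runs in succession, each beginning with a \emph{random call}, whose addressee is drawn independently and uniformly from all $n$ nodes. The starting node first performs one extra run, beginning with a call to node $1$.

We refer to the first call of a run as a \emph{jump} and to every other call as a \emph{step}. So the jumps are the random calls together with the call from $0$ to $1$ in round $1$. Let $t_v$ be the round in which $v$ is informed. Let $I_t$ and $U_t=n-I_t$ be the numbers of informed and uninformed nodes after round $t$. Clearly $I_t\le2^t$.

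\subsection{Running Time and Number of Calls}

\subsubsection{Upper Bound}

\begin{theorem}\label{thm:main}
Let $1\le r\le R$ be integers and let $h>0$. With probability at least $1-13/\sqrt h$, the hybrid protocol informs all nodes within
\[
  \log_2 n+\frac{\ln n}{r}+\frac r2+h
\]
rounds. It always makes exactly $n(R+1)$ calls.
\end{theorem}

This contains the theorem of Doerr and Fouz, even with $\eps=0$.

\begin{corollary}[{\cite[Theorem~1]{DF10}}]\label{cor:DF}
Let $\eps\ge0$ and $h(n)\to\infty$. The hybrid protocol makes $n(R+1)$ calls, and with probability $1-o(1)$ the number of rounds until all nodes are informed is at most
\begin{align*}
 &\log_2 n+(1+\eps)\ln(n)/R+R+h(n) &&\text{if } R\le\sqrt{\ln n},\\
 &\log_2 n+(2+\eps)\sqrt{\ln n} &&\text{if } R\ge\sqrt{\ln n}.
\end{align*}
\end{corollary}

\begin{proof}
In the first case take $r=R$ and $h=h(n)$. In the second take $r=\lceil\sqrt{\ln n}\,\rceil$ and $h=(\sqrt{\ln n}-1)/2$.
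\end{proof}

We begin with two facts that hold in every execution.

\begin{fact}\label{fact:cycle}
For every node $v$ we have $t_{v+1}\le t_v+1$. In particular, $t_v\le v$ for $0\le v<n$.
\end{fact}

Indeed, node $1$ is called in round $1$, and whoever informs a node $v\neq0$ calls $v+1$ in the next round.

\begin{fact}\label{fact:calls}
Let $d_v$ be the total number of steps made by $v$. Then $\sum_v d_v=n-1$. For $1\le i\le R$, the $i$-th jump of $v$ occurs no later than round $t_v+i+d_v$.
\end{fact}

The steps are exactly the calls that follow the $n-1$ successful calls, which gives the first claim. The second holds because, up to its $i$-th jump, $v$ spends every round on a jump or a step.

For an integer $T\ge0$, give each jump the \emph{weight} $\max\{T+1-s,0\}$, where $s$ is the round in which it occurs. Let $W_T$ be the total weight of all jumps.

\begin{lemma}\label{lem:key}
For every integer $T\ge0$ we have $\E[U_T\,e^{W_T/n}]\le n-1$.
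\end{lemma}

\begin{proof}
By Fact~\ref{fact:cycle}, only nodes $v$ with $T<v<n$ can be uninformed after round $T$. If there are none, we are done. Otherwise fix such a node $v$. For $1\le s\le T$, let $w_s=T+1-s$ and let $m_s$ be the number of random calls in round $s$. Then $W_T=T+\sum_{s=1}^T m_sw_s$.

Put $Z_s=e^{m_sw_s/n}$ if all random calls of round $s$ miss the $w_s$ nodes $v,v-1,\dots,v-(T-s)$, and put $Z_s=0$ otherwise. The earlier rounds determine $m_s$, so\footnote{If a node never draws itself, also put $Z_s=0$ when one of these $w_s$ nodes was informed before round $s$. In the remaining case each random call hits them with probability $w_s/(n-1)\ge w_s/n$. Hence all results hold under this convention too.}
\[
  \E[Z_s\mid\text{rounds }1,\dots,s-1]=\Bigl(1-\frac{w_s}{n}\Bigr)^{m_s}e^{m_sw_s/n}\le1 .
\]
Hence $\E[Z_1\cdots Z_T]\le1$. If some $Z_s$ is zero, then $t_v\le T$ by Fact~\ref{fact:cycle}. Therefore
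\[
  \one_{\{t_v>T\}}\,e^{W_T/n}\le e^{T/n}Z_1\cdots Z_T .
\]
Taking expectations and summing over the $n-1-T$ choices of $v$ gives
\[
  \E[U_T\,e^{W_T/n}]\le(n-1-T)\,e^{T/n}\le(n-1)\Bigl(1-\frac Tn\Bigr)e^{T/n}\le n-1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $nR+1$ jumps and $n-1$ steps, so there are $n(R+1)$ calls. The claim on the running time is vacuous for $h<8$ and follows from Fact~\ref{fact:cycle} for $h>n$. We may thus write $h=2K^2$ with $2\le K\le n$.

\medskip\noindent
\emph{The rumor initially doubles.}
Every node $v$ makes its first jump in round $t_v+1$. Counting only these jumps, we get
\begin{equation}\label{eq:first}
  W_t\ \ge\ \sum_v\max\{t-t_v,0\}\ =\ I_0+\dots+I_{t-1}\ =:\ A_t .
\end{equation}
Lemma~\ref{lem:key} and $e^x\ge1+x$ now give $\E[(n-I_t)(1+A_t/n)]\le n-1$. Since $I_t,A_t\le2^t$, expanding the product yields
\[
  \E[I_t]\ \ge\ 1+\sum_{s<t}\E[I_s]-\frac{4^t}{n}.
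\]
As $1+\sum_{s<t}2^s=2^t$ and $2\sum_{s<t}4^s\le4^t$, induction shows that $\E[I_t]\ge2^t-2\cdot4^t/n$.

Let $\tau=\lfloor\log_2(n/K)\rfloor$ and let $G$ be the event $I_\tau\ge2^{\tau-1}$. Markov's inequality for the nonnegative variable $2^\tau-I_\tau$ shows that $G$ fails with probability at most $4\cdot2^\tau/n\le4/K$.

\medskip\noindent
\emph{The average node is informed early.}
On $G$, inequality~\eqref{eq:first} gives $W_{\tau+j}\ge jI_\tau\ge jn/(4K)$ for all $j\ge1$. By Lemma~\ref{lem:key},
\[
  \E\Bigl[\one_G\sum_{j\ge1}U_{\tau+j}\Bigr]\ \le\ n\sum_{j\ge1}e^{-j/(4K)}\ \le\ 4Kn .
\]
Let $H$ be the event that $G$ holds and $\sum_{j\ge1}U_{\tau+j}\le K^2n$. By Markov's inequality, $\Pr(H)\ge\Pr(G)-4/K\ge1-8/K$. On $H$ we have
\begin{equation}\label{eq:average}
  \sum_v t_v\ =\ \sum_{s\ge0}U_s\ \le\ (\tau+1)n+K^2n\ \le\ n(\log_2 n+K^2).
\end{equation}

\medskip\noindent
\emph{All nodes are informed.}
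Let $T=\lfloor\log_2 n+\ln(n)/r+r/2+2K^2\rfloor$. This time we count the first $r$ jumps of every node. By Fact~\ref{fact:calls} and~\eqref{eq:average}, on $H$ we have
\begin{align*}
  \frac{W_T}{n}
  &\ \ge\ \frac1n\sum_v\sum_{i=1}^r\bigl(T+1-t_v-i-d_v\bigr)\\
  &\ \ge\ r\Bigl(T+1-\log_2 n-K^2-\frac{r+1}{2}-1\Bigr)\\
  &\ \ge\ \ln n+r\bigl(K^2-\tfrac32\bigr)\ \ge\ \ln n+K .
\end{align*}
So Lemma~\ref{lem:key} gives $\Pr(H\text{ and }U_T\ge1)\le e^{-K}\le1/K$. Altogether, $\Pr(U_T\ge1)\le9/K\le13/\sqrt h$.
\end{proof}

\subsubsection{Comparison with the Lower Bound}

Put
\[
  \Delta=\begin{cases}
    \ln(n)/R+R/2 & \text{if } R\le\sqrt{2\ln n},\\
    \sqrt{2\ln n} & \text{otherwise.}
  \end{cases}
\]
Theorem~\ref{thm:main} with $r=\min\{R,\lceil\sqrt{2\ln n}\,\rceil\}$ shows that $\log_2 n+\Delta+h(n)$ rounds suffice with probability $1-o(1)$ whenever $h(n)\to\infty$.

In the other direction, Theorem~2 of~\cite{DF10} states that for fixed $0<\eps<1$, with probability $1-o(1)$, the number of rounds needed is at least
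\begin{align*}
  &\log_2 n+(1-\eps)\ln(n)/R+R/2 &&\text{if } R\le\sqrt{2(1-\eps)\ln n},\\
  &\log_2 n+\sqrt{2(1-\eps)\ln n} &&\text{otherwise.}
\end{align*}
Together, the two bounds show that for every $R$ the running time is $\log_2 n+(1+o(1))\Delta$ with probability $1-o(1)$. For large $R$, the coefficient of $\sqrt{\ln n}$, which~\cite{DF10} located between $\sqrt2$ and $2$, is therefore $\sqrt2$.

\begin{thebibliography}{10}

\bibitem{BR13}
A.~D. Barbour and G.~Reinert.
\newblock Asymptotic behaviour of gossip processes and small-world networks.
\newblock \emph{Advances in Applied Probability}, 45, 2013. arXiv:1202.5895.

\bibitem{CD11}
S.~Chatterjee and R.~Durrett.
\newblock Asymptotic behavior of Aldous' gossip process.
\newblock \emph{Annals of Applied Probability}, 21, 2011. arXiv:1005.1608.

\bibitem{DF10}
B.~Doerr and M.~Fouz.
\newblock Asymptotically optimal randomized rumor spreading.
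\newblock arXiv:1011.1868, 2010. Conference version in \emph{Proc.\ ICALP}, 2011. Our discussion and theorem numbers refer to the arXiv version.

\bibitem{DFS08}
B.~Doerr, T.~Friedrich, and T.~Sauerwald.
\newblock Quasirandom rumor spreading.
\newblock In \emph{Proc.\ SODA}, pages 773--781, 2008.

\bibitem{DK17}
B.~Doerr and A.~Kostrygin.
\newblock Randomized rumor spreading revisited.
\newblock In \emph{Proc.\ ICALP}, pages 138:1--138:14, 2017. Long version: arXiv:2303.11150.

\bibitem{FH09}
N.~Fountoulakis and A.~Huber.
\newblock Quasirandom rumor spreading on the complete graph is as fast as randomized rumor spreading.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 23:1964--1991, 2009.

\bibitem{F73}
D.~Freedman.
\newblock Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\newblock \emph{Annals of Probability}, 1:910--925, 1973.

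\bibitem{FG85}
A.~M. Frieze and G.~R. Grimmett.
\newblock The shortest-path problem for graphs with random arc-lengths.
\newblock \emph{Discrete Applied Mathematics}, 10:57--77, 1985.

\bibitem{P87}
B.~Pittel.
\newblock On spreading a rumor.
\newblock \emph{SIAM Journal on Applied Mathematics}, 47:213--223, 1987.

\bibitem{W11}
C.~Winzen.
\newblock Direction-reversing quasi-random rumor spreading with restarts.
\newblock arXiv:1103.2429, 2011.

\end{thebibliography}

\end{document}
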